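\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\osys}{osys}
\DeclareMathOperator{\okiss}{okiss}
\DeclareMathOperator{\teich}{Teich}
\newcommand{\ms}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Maximal orthosystoles for given boundary lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the orthosystole on the moduli space of hyperbolic surfaces in which the length of each boundary component is fixed. For all signatures and lengths, we show that every local maximum satisfies a reverse of Bavard's inequality, which is optimal in terms of the total boundary length. Above an explicit genus we determine the maximum exactly and show that all maximizers are glued from right-angled hexagons and octagons. For two boundary components, we determine the maximum for all lengths in every genus at least three.
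\end{abstract}

\maketitle

\section{Introduction}

The largest systole of a closed hyperbolic surface is unknown in almost every genus, even though its local maxima have a well developed variational theory (\cite{schmutz}, \cite{bavard_hermite}). For a surface \(X\) with geodesic boundary, one can ask the same question about the \emph{orthosystole} \(\osys(X)\), the minimal length of a geodesic arc orthogonal to the boundary at both ends. The number of arcs of this length is the \emph{orthokissing number} \(\okiss(X)\).

Let \(S\) be a compact connected oriented surface of signature \((g,n)\), with \(n\geq1\) and \(\chi(S)<0\). For \(a>0\), define \(\alpha=\alpha(a)\) and \(\omega=\omega(a)\) by
\[
\sinh\frac{\alpha}{2}=\frac{1}{2\sinh(a/2)},\qquad \sinh\frac{\omega}{2}=\frac{1}{\sinh(a/2)}.
\]
Both decrease from \(\infty\) to \(0\), and \(\alpha<\omega<2\alpha\). When only the total boundary length is given, the maximum was found by Bavard (\cite{bavard_anneaux}; see \cite[Theorem 1.1]{bf} for this formulation).

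\begin{thm}[Bavard]\label{thm:bavard}
If \(X\) has signature \((g,n)\), total boundary length \(L\) and orthosystole \(a\), then \(L\leq(12g-12+6n)\alpha(a)\). Equality holds exactly when the orthosystoles cut \(X\) into hexagons.
\end{thm}

Gendulphe \cite{gendulphe} and, by another method, Basmajian and Fanoni \cite{bf} showed that in this setting all local maxima are global.

Basmajian and Fanoni also considered the finer problem on the moduli space \(\ms(S;\ell)\) of surfaces with boundary lengths \(\ell=(\ell_1,\dots,\ell_n)\). They proved in \cite[Theorem B]{bf} that \(\osys\) has a maximum there, which we denote by \(\mu(S;\ell)\), and that local maxima have at least \(2g-2+n\) orthosystoles. For \(g\geq n\geq2\) they gave a lower bound on \(\mu=\mu(S;\ell)\), namely
\begin{equation}\label{eq:bf}
\alpha(\mu)\leq\frac{\max_i\ell_i}{6\lfloor g/n\rfloor}.
\end{equation}
They left open the value of \(\mu\) and the description of the maximizers.

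Our first result gives the optimal form of both bounds, with no assumption on the genus or on the lengths. Throughout, \(L=\ell_1+\dots+\ell_n\).

\begin{thmintro}\label{thm:A}
Let \(X\) be a local maximum of \(\osys\) on \(\ms(S;\ell)\) and let \(a=\osys(X)\).
\begin{enumerate}
\item \(\okiss(X)\geq6g-5+2n\), with equality unless \(\ell\) lies in a set of measure zero.
\item We have
\[(12g-9+3n)\,\alpha(a)+(n-1)\,\omega(a)\;\leq\; L\;\leq\;(12g-12+6n)\,\alpha(a).\]
\item The first inequality in (2) is optimal for all \(g,n\) and \(L\): the value of \(a\) that makes it an equality is the infimum of \(\mu(S;\ell)\) over all \(\ell\) with sum \(L\).
\end{enumerate}
\end{thmintro}

For fixed \(n\) and \(L\), every local maximum therefore has orthosystole
\[2\log(24g/L)+O(1/g),\]
however \(L\) is distributed among the components. The bound \eqref{eq:bf} is asymptotically smaller by \(2\log(2n\max_i\ell_i/L)\geq2\log2\). The inequality in (1) is what Bavard's Vorono\"i theory \cite{bavard_hermite} gives when it is applied in shear coordinates, as Gendulphe does in \cite{gendulphe}. We include a short proof, but the method is theirs.

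Our main result determines \(\mu(S;\ell)\), for any \(n\) and \(\ell\), once the genus is large enough. Given \(a\) and \(\beta>0\) with \(\tanh(\beta/2)>1/\cosh a\), define \(\beta^*\) by
\begin{equation}\label{eq:star}
\tanh\frac{\beta}{2}\,\tanh\frac{\beta^*}{2}=\frac1{\cosh a}.
\end{equation}
This is an involution of \([\alpha,2\alpha]\). Let \(e_1,\dots,e_n\) be the standard basis of \(\R^n\).

\begin{thmintro}\label{thm:B}
Suppose \(n\geq2\) and \(g\geq40\,nL/\min_i\ell_i\).
\begin{enumerate}
\item The orthosystoles of any global maximum of \(\osys\) on \(\ms(S;\ell)\) cut it into right-angled hexagons and at most \(n-1\) right-angled octagons.
\item \(\mu(S;\ell)\) is the largest \(a\) for which one can write
\begin{equation}\label{eq:formula}
\ell=\alpha\, m+\sum_{q=1}^{n-1}\Big(\beta_q\,(e_{i_q}+e_{j_q})+\beta_q^*\,(e_{k_q}+e_{l_q})\Big),
\end{equation}
where \(m\in\Z^n\) has sum \(12g-6\), \(\beta_q\in[\alpha,2\alpha]\), and \(i_q,j_q,k_q,l_q\in\{1,\dots,n\}\).
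\end{enumerate}
\end{thmintro}

Once \(m\) and the indices are chosen, \eqref{eq:formula} is a system of \(n\) equations in the \(n\) unknowns \(a,\beta_1,\dots,\beta_{n-1}\). By Theorem \ref{thm:A}, each \(m_i\) can be taken within \(8(n-1)\) of \((12g-12+6n)\ell_i/L\), so the number of systems to compare is bounded in terms of \(n\) alone. For \(n=2\) at most two systems are needed, and we can treat all lengths.

\begin{thmintro}\label{thm:C}
Let \(n=2\), \(g\geq3\), \(\ell_1\leq\ell_2\) and \(d=\lfloor12g\ell_1/L\rfloor\). If \(d=0\), then \(\mu(S;\ell)\) is the solution \(a\) of
\[\ell_2=(12g-3)\alpha+2\sinh^{-1}\left(\frac{\cosh(\ell_1/2)}{\sinh(a/2)}\right).\]
If \(d\geq1\), it is the largest \(a\) such that, for some \(\beta\in[\alpha,2\alpha]\), either
\[\ell=\big(m\alpha+2\beta,\;(12g-6-m)\alpha+2\beta^*\big)\tag{$A_m$}\]
with \(m\in\{d-3,d-2\}\) and \(m\geq2\), or
\[\ell=\big(m\alpha+\beta,\;(12g-6-m)\alpha+\beta+2\beta^*\big)\tag{$B_m$}\]
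with \(m=d-1\leq3\).
\end{thmintro}

Local arguments alone cannot give these theorems, because for every \(n\geq2\) there are local maxima which are not global (Proposition \ref{prop:nonglobal}). Instead, we cut a maximizer along its orthosystoles, trade any piece with ten or more sides for a smaller piece and some octagons, and glue the pieces back in a different pattern.

Some assumption on the genus is needed in Theorem \ref{thm:B} (Remark \ref{rmk:genus0}), though we have not optimized the constant. Outside the ranges of Theorems \ref{thm:B} and \ref{thm:C} and Proposition \ref{prop:short}, we obtain only the bounds of Theorem \ref{thm:A}.

Section \ref{sec:prereq} collects some trigonometry and Section \ref{sec:cells} introduces the polygons from which our surfaces are glued. Theorem \ref{thm:A} is proven in Section \ref{sec:local}. Section \ref{sec:trade} contains the trading argument, which we use in Section \ref{sec:large} to prove Theorem \ref{thm:B}. Section \ref{sec:two} proves Theorem \ref{thm:C}, and Section \ref{sec:nonglobal} constructs non-global local maxima.

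\section{Prerequisites}\label{sec:prereq}

We set \(N=6g-6+3n\) and call the boundary components \(\gamma_1,\dots,\gamma_n\). For \(v\in\R^n\), we write \(|v|\) for the sum of its coordinates. Inequalities between vectors are meant coordinatewise.

A \emph{hexagon decomposition} is a maximal system of disjoint, pairwise non-homotopic essential arcs. It has \(N\) arcs and \(2N/3\) hexagons, and the lengths of its arcs are global coordinates \(\teich(S)\to\R_{>0}^N\) \cite{ushijima}. The subspace \(\teich(S;\ell)\) with given boundary lengths has dimension \(N-n\). We also use that orthosystoles are simple and pairwise disjoint, and that the orthosystoles of a surface close to \(X\) are among those of \(X\) \cite[Lemmas 4.2 and 4.4]{bf}.

The sides of a right-angled \(2k\)-gon will be called alternately \emph{rims} and \emph{seams}. In a surface, the rims are the sides on the boundary. A \emph{diagonal} is the common perpendicular of two non-consecutive rims. In a hexagon with seams \(x,y,z\), the rim opposite to \(x\) has length \(\Theta(x;y,z)\), where (see \cite[Chapter 2]{buser})
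\[\cosh\Theta(x;y,z)=\frac{\cosh x+\cosh y\cosh z}{\sinh y\sinh z}.\]
In particular \(\Theta(a;a,a)=\alpha\) and \(\cosh\alpha=\cosh a/(\cosh a-1)\).

\begin{lemma}\label{lem:hex}
Let \(\theta_x,\theta_y,\theta_z\) be the rims opposite to the seams \(x,y,z\). Let \(A,B,C\) be the hyperbolic cosines of \(x,y,z\), and \(\Delta=\sqrt{A^2+B^2+C^2+2ABC-1}\).
\begin{enumerate}
\item \(\Theta(x;y,z)\) is strictly increasing in \(x\) and strictly decreasing in \(y\) and \(z\). Moreover \(\Theta(y;y,z)\) is decreasing in \(y\).
\item \(\partial_A(\theta_x+\theta_y+\theta_z)\) has the sign of \(A-1-B-C\).
\item \(\partial_B\partial_C(\theta_x,\theta_y,\theta_z)=\Delta^{-3}\big(A^2-1,\,-(C+AB),\,-(B+AC)\big)\).
\item \(\theta_y+\theta_z>\omega(x)\). If \(y=z\), then \(\sinh\theta_y\,\sinh(x/2)=\cosh(\theta_x/2)\).
\end{enumerate}
\end{lemma}
\begin{proof}
We have \(\sinh\theta_x=\Delta/(\sinh y\sinh z)\), so
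\[\partial_A\theta_x=\frac1\Delta,\qquad\partial_B\theta_x=-\frac{C+AB}{(B^2-1)\Delta},\]
and symmetrically for the other derivatives. Together with \(\cosh\Theta(y;y,z)=\coth y\coth(z/2)\), this gives (1) and (2). For (3), differentiate again, using \(\partial_C\Delta=(C+AB)/\Delta\) and \((C+AB)^2-\Delta^2=(A^2-1)(B^2-1)\). Finally, the cosine law \(\cosh\theta_x=A\sinh\theta_y\sinh\theta_z-\cosh\theta_y\cosh\theta_z\) can be written as
\[\sinh^2\frac x2\,\sinh^2\frac{\theta_y+\theta_z}2=\cosh^2\frac{\theta_x}2+\cosh^2\frac x2\,\sinh^2\frac{\theta_y-\theta_z}2,\]
which gives (4).
\end{proof}

The next inequality plays the role of Penner's Ptolemy relation for horocycles \cite{penner}. An exact relation between the six distances can be found in \cite{doan}.

\begin{lemma}\label{lem:ptolemy}
Take four rims of a right-angled polygon, numbered in cyclic order. Let \(d_{ij}\) be their distances and \(c_{ij}=\cosh(d_{ij}/2)\). Then \(c_{13}c_{24}\geq c_{12}c_{34}+c_{14}c_{23}\).
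\end{lemma}
\begin{proof}
In the disk model, let \(x_1,y_1,\dots,x_4,y_4\) be the endpoints, in cyclic order, of the geodesics containing the rims. Let \(X_{ij}=\|x_i-x_j\|\) and \(Y_{ij}=\|y_i-y_j\|\) be Euclidean distances. The cross-ratio formula for \(d_{ij}\) reads
\[c_{ij}^2=\frac{X_{ij}Y_{ij}}{\|x_i-y_i\|\,\|x_j-y_j\|}.\]
By Ptolemy's theorem and the Cauchy--Schwarz inequality,
\begin{align*}
\sqrt{X_{13}X_{24}Y_{13}Y_{24}}&=\sqrt{(X_{12}X_{34}+X_{14}X_{23})(Y_{12}Y_{34}+Y_{14}Y_{23})}\\
&\geq\sqrt{X_{12}X_{34}Y_{12}Y_{34}}+\sqrt{X_{14}X_{23}Y_{14}Y_{23}}.
\end{align*}
Now divide by \(\prod_i\|x_i-y_i\|^{1/2}\).
\end{proof}

\section{Cells}\label{sec:cells}

An \emph{\(a\)-cell} is a right-angled polygon whose seams have length \(a\) and whose diagonals have length at least \(a\). It is \emph{proper} if all its diagonals are longer than \(a\). The only \(a\)-cell with three rims is the hexagon with rims of length \(\alpha\). The following lemma extends \cite[Lemma 4.3]{bf}.

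\begin{lemma}\label{lem:glued}
In an \(a\)-cell, a seam is at distance more than \(a/2\) from every rim not adjacent to it. If \(X\) is glued from \(a\)-cells along their seams, then \(\osys(X)=a\), and the orthosystoles are the seams and the diagonals of length \(a\).
\end{lemma}
\begin{proof}
A point \(z\) of a seam is within \(a/2\) of an adjacent rim \(v\). Suppose it is also within \(a/2\) of a non-adjacent rim \(v'\). We get a path of length at most \(a\) from \(v\) to \(v'\) which follows the seam up to \(z\). As \(d(v,v')\geq a\), this path is a geodesic of length \(a\) with midpoint \(z\). So it is the seam, a contradiction.

An orthogeodesic of \(X\) which is neither a seam nor a diagonal crosses a seam. No triangle has two right angles, so its first and last segments each join a rim to a non-adjacent seam. It is therefore longer than \(a\).
\end{proof}

Consider an octagon with four seams of length \(a\). A diagonal of length \(p\) cuts it into two hexagons with seams \(p,a,a\). Its rims thus alternate between two lengths \(\beta=\Theta(p;a,a)\) and \(\beta'=2\Theta(a;a,p)\), that is
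\[\sinh\frac\beta2=\frac{\cosh(p/2)}{\sinh a},\qquad\cosh\frac{\beta'}2=\coth a\coth\frac p2.\]
Eliminating \(p\) gives \(\beta'=\beta^*\), and taking \(p=a\) shows that \(\alpha^*=2\alpha\). The octagon is an \(a\)-cell if and only if \(\beta,\beta^*\geq\alpha\), that is \(\beta\in[\alpha,2\alpha]\). We write
\[\beta=\alpha+t,\qquad\beta^*=2\alpha-\phi(t),\]
and denote this octagon by \(O_t\). It is a proper cell for \(0<t<\alpha\).

By \eqref{eq:star}, \(\phi'(t)=\sinh\beta^*/\sinh\beta\). So \(\phi\) is increasing and strictly concave on its whole domain, and
\begin{equation}\label{eq:phi}
\phi(0)=0,\qquad\phi(\alpha)=\alpha,\qquad t\leq\phi(t)\leq2t\cosh\alpha\quad\text{for }0\leq t\leq\alpha.
\end{equation}
Let \(\tau\) be the parameter for which \(\beta=\beta^*\). Then
\begin{equation}\label{eq:tau}
\phi'(\tau)=1,\qquad\sinh\frac{\alpha+\tau}2=\sqrt2\,\sinh\frac\alpha2,\qquad0<\tau<(\sqrt2-1)\alpha.
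\end{equation}

The \emph{deficit} \(\delta(P)\) of an \(a\)-cell \(P\) with \(k\) rims is \(3(k-2)\alpha\) minus the total length of its rims.

\begin{lemma}\label{lem:deficit}
An \(a\)-cell with \(k\) rims satisfies \(0\leq\delta(P)\leq(k-3)(3\alpha-\omega)\). Every number in \((0,\alpha/3]\) is the deficit of a proper octagon.
\end{lemma}
\begin{proof}
The double of \(P\) along its seams has signature \((0,k)\) and orthosystole \(a\). So \(\delta(P)\geq0\) by Theorem \ref{thm:bavard}.

For the upper bound we may assume \(k\geq4\). Cut \(P\) along all the diagonals from one rim. Two of the resulting hexagons contain two seams of \(P\). The rims of such a hexagon have total length \(3\alpha+t-\phi(t)\) for some \(t\), which is at least \(2(\alpha+\tau)\) by concavity. The other \(k-4\) hexagons contain one seam of \(P\), so by Lemma \ref{lem:hex}(4) each contributes more than \(\omega\). The function \(F(u)=2\sinh^{-1}(u/\sinh(a/2))\) is concave and increasing for \(u>0\), hence
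\[3\alpha+\omega=3F(1/2)+F(1)\leq4F(5/8)<4F(1/\sqrt2)=4(\alpha+\tau).\]
The rims of \(P\) therefore have total length at least \(3\alpha+(k-3)\omega\), as required.

Finally, \(\delta(O_0)=0\) and \(\delta(O_\tau)=2\alpha-4\tau>(6-4\sqrt2)\alpha>\alpha/3\).
\end{proof}

\section{Local maxima: general bounds}\label{sec:local}

In this section we prove Theorem \ref{thm:A}. We start with a version for arcs of the convexity of lengths in shear coordinates (\cite{bbfs}, \cite{gendulphe}). We write \(x_\eta\) for the length of the orthogeodesic in the class of an arc \(\eta\).

\begin{lemma}\label{lem:convex}
Let \(\cO\) be a nonempty system of disjoint essential arcs. There are smooth coordinates identifying \(\teich(S;\ell)\) with an affine space, in which the functions \(f_\eta=\log\sinh^2(x_\eta/2)\), \(\eta\in\cO\), are convex. On every line, at least one of them is strictly convex.
\end{lemma}
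\begin{proof}
Let \(T\) be the union of the boundary components met by \(\cO\), and call an arc bad if it has no end on \(T\). Choose a hexagon decomposition \(H\supset\cO\) with as few bad arcs as possible. A hexagon with a bad seam either has three bad seams or has its opposite rim on \(T\). If there is a bad arc, the second case occurs somewhere, by connectedness, and flipping that seam lowers the number of bad arcs. So \(H\) has no bad arc.

Spin the arcs of \(H\) around the boundary, always in the same direction, to get an ideal triangulation. With a suitable sign convention, its shears \(s_\eta\) identify \(\teich(S;\ell)\) with the affine subspace of \(\R^H\) on which, for each \(i\), the shears of the arc ends at \(\gamma_i\) add up to \(\ell_i\) \cite[Section 3.6]{bbfs}. Concretely, place an ideal vertex at \(\infty\) in the upper half-plane. The vertical edges accumulate, say on the right, to a lift of a boundary component. Crossing an edge of shear \(s\) to the right multiplies the width of the triangle by \(\exp(-s)\).

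Lift the edge \(\eta\) to \((0,\infty)\), and let \(p>0\) and \(-p'<0\) be the third vertices of the adjacent triangles, so that \(p/p'=\exp(-s_\eta)\). Suppose the end at \(\infty\) belongs to \(\gamma_i\), and let \(s_1,\dots,s_D\) be the shears met in one turn around \(\gamma_i\) after this end. The boundary lift at \(\infty\) is the vertical line over \(R=p\Sigma\), where
\[\Sigma=\frac1{1-\exp(-\ell_i)}\sum_{j=0}^{D-1}\exp(-s_1-\dots-s_j).\]
Applying \(z\mapsto-1/z\), we see that the boundary lift at \(0\) joins \(0\) to \(-1/R'\), where \(R'=\Sigma'/p'\) and \(\Sigma'\) is the analogous sum for the other end. The distance between these lifts satisfies \(\cosh x_\eta=1+2RR'\). Hence
\[f_\eta=-s_\eta+\log\Sigma+\log\Sigma'.\]
The logarithm of a sum of exponentials of linear functions is convex. Moreover \(\log\Sigma\) is strictly convex on a line unless \(s_1,\dots,s_{D-1}\), and hence \(s_D\), are constant on it. As \(H\) has no bad arc, this cannot happen for all ends of all arcs of \(\cO\).
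\end{proof}

\begin{prop}\label{prop:strict}
A local maximum \(X\) of \(\osys\) on \(\teich(S;\ell)\) is strict and satisfies \(\okiss(X)\geq N-n+1\).
\end{prop}
\begin{proof}
Call a surface \emph{loose} if some nonzero vector \(v\) tangent to \(\teich(S;\ell)\) satisfies \(dx_\eta(v)\geq0\) for all its orthosystoles \(\eta\). A surface with at most \(N-n\) orthosystoles is loose, by linear algebra. A surface \(X\) which is not loose is a strict local maximum: otherwise there are \(X_j\neq X\) converging to \(X\) with \(\osys(X_j)\geq\osys(X)\), and a limit of their directions gives such a \(v\).

It remains to show that no local maximum is loose. Suppose otherwise, and take a loose local maximum \(X\) with the fewest orthosystoles. Apply Lemma \ref{lem:convex} to these arcs. On the ray \(X+tv\), \(t\geq0\), all the \(f_\eta\) are non-decreasing and one is strictly increasing. So for small \(t>0\) the surface \(X+tv\) has the same orthosystole length as \(X\) and is again a loose local maximum. It has fewer orthosystoles, a contradiction.
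\end{proof}

Let \(X\) be a local maximum with orthosystole \(a\). Twisting along a curve disjoint from the orthosystoles preserves their lengths, so strictness implies that they fill, as was also shown in \cite[Proposition 7.1]{bf}. They therefore cut \(X\) into proper \(a\)-cells and annuli. Each annulus is bounded by some \(\gamma_i\) and by a right-angled curve with \(k\geq1\) seams, and \(k\) orthogeodesics from \(\gamma_i\) cut it into \(k\) hexagons. These orthogeodesics are longer than \(a\), so Lemma \ref{lem:hex}(1) gives
\begin{equation}\label{eq:annulus}
\ell_i<k\alpha.
\end{equation}
Completing the orthosystoles to a hexagon decomposition, we find
\begin{equation}\label{eq:count}
\sum_{\text{cells}}(k-3)+\sum_{\text{annuli}}k=N-\okiss(X)\leq n-1,
\end{equation}
where \(k\) is the number of seams of the piece.

\begin{proof}[Proof of Theorem \ref{thm:A}, parts (1) and (2)]
The inequality in (1) is Proposition \ref{prop:strict}. In the coordinates of some hexagon decomposition, a surface with at least \(N-n+2\) orthosystoles has that many equal coordinates. These surfaces thus lie in countably many \((n-1)\)-dimensional submanifolds of \(\teich(S)\), and their boundary lengths form a null set in \(\R^n\).

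For (2), note that \(2N\alpha-L\) is the sum, over all hexagons of a decomposition, of \(3\alpha\) minus the total length of the rims. A cell contributes at most \((k-3)(3\alpha-\omega)\), by Lemma \ref{lem:deficit}. An annulus contributes at most \(k(3\alpha-\omega)\), by Lemma \ref{lem:hex}(4). So \eqref{eq:count} gives
\begin{equation}\label{eq:reverse}
2N\alpha-L\leq(n-1)(3\alpha-\omega),
\end{equation}
which is the first inequality. The second is Theorem \ref{thm:bavard}.
\end{proof}

For sharpness, we let all boundary components but one become short. The equation we get is the one arising in Gendulphe's theorem \cite{gendulphe} on arcs with both ends on a single component.

\begin{prop}\label{prop:short}
If \(\ell_i<L/(2N)\) for all \(i<n\), the orthosystole of every local maximum is the unique solution \(a\) of
\[\ell_n=(12g-9+3n)\alpha+2\sum_{i<n}\sinh^{-1}\left(\frac{\cosh(\ell_i/2)}{\sinh(a/2)}\right).\]
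\end{prop}
\begin{proof}
Two lifts of orthosystoles leaving the same boundary lift end on boundary lifts at some distance \(x\geq a\). Their feet are thus at distance \(\Theta(x;a,a)\geq\alpha\). So a boundary component met by an orthosystole has length at least \(\alpha\), and \(\alpha\geq L/(2N)\) by Theorem \ref{thm:bavard}. Hence \(\gamma_1,\dots,\gamma_{n-1}\) lie in annuli. By \eqref{eq:count}, each annulus has one seam and the remaining pieces are \(4g-3+n\) hexagons. Lemma \ref{lem:hex}(4) now gives the equation, whose right-hand side is strictly decreasing in \(a\).
\end{proof}

Part (3) of Theorem \ref{thm:A} follows by letting \(\ell\) tend to \((0,\dots,0,L)\).

\section{Trading large cells for octagons}\label{sec:trade}

Let \(P\) be an \(a\)-cell with rims \(v_0,\dots,v_{k-1}\) in cyclic order. We think of the rims as the vertices of a \(k\)-gon. Let \(d_{ij}=d(v_i,v_j)\) and
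\[\lambda_{ij}=\frac{\cosh(d_{ij}/2)}{\cosh(a/2)}\geq1.\]
Call a diagonal \(ij\) \emph{taut} if \(\lambda_{ij}\leq\lambda_{il}+\lambda_{lj}\) for all \(l\neq i,j\). We find such diagonals with the Vorono\"i construction, as in \cite{be} and \cite{bavard_anneaux}.

\begin{lemma}\label{lem:taut}
The \(k\)-gon has a triangulation by taut diagonals.
\end{lemma}
\begin{proof}
Let \(V_i\) be the set of points of \(P\) for which \(v_i\) is a nearest rim. It is a convex polygon. By Lemma \ref{lem:glued}, it meets \(\partial P\) in \(v_i\) and the two adjacent half-seams. The edges separating the \(V_i\) therefore form a tree whose leaves are the midpoints of the seams. Refine the dual subdivision of the \(k\)-gon to a triangulation. For each of its diagonals \(ij\) there is a point \(z\in V_i\cap V_j\).

Let \(r_l=d(z,v_l)\), so that \(r_l\geq r:=r_i=r_j\). Let \(\xi_l\) be the unit vector at \(z\) pointing to \(v_l\), and \(\psi\) the angle between \(\xi_i\) and \(\xi_l\). The cosine law for a pentagon with four right angles gives
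\[\cosh d_{il}=\cosh r_l\,(\sinh r\tanh r_l-\cosh r\cos\psi).\]
Both factors are positive and increase with \(r_l\), so \(\cosh d_{il}\geq\sinh^2r-\cosh^2r\cos\psi\). Equivalently,
\[\cosh(d_{il}/2)\geq\tfrac12\cosh r\,\|\xi_i-\xi_l\|,\]
with equality for \(l=j\). The same holds with \(i\) and \(j\) exchanged, so the triangle inequality in the tangent plane shows that \(ij\) is taut.
\end{proof}

\begin{lemma}\label{lem:contract}
If \(k\geq5\), the rims can be numbered, in one of the two cyclic directions, so that with \(p=d_{02}\) and \(q=d_{03}\) the following polygons are \(a\)-cells:
\begin{itemize}
\item the octagon \(Q\) with seams \(a\) and a diagonal of length \(p\);
\item the polygon \(P'\) obtained by cutting \(P\) along the diagonal \(03\) and replacing the part containing \(v_1,v_2\) with a hexagon with seams \(q,a,a\).
\end{itemize}
\end{lemma}
\begin{proof}
Take the triangulation of Lemma \ref{lem:taut} and look at the end of a longest path in its dual tree. After numbering, the triangulation contains either
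\begin{itemize}
\item[(i)] the diagonals \(02\) and \(03\), or
\item[(ii)] the diagonals \(02\), \(24\) and \(04\), with \(d_{02}\leq d_{24}\).
\end{itemize}
In both cases \(\lambda_{02}\leq\lambda_{01}+\lambda_{12}=2\). By Lemma \ref{lem:ptolemy}, the other diagonal of \(Q\) has \(\lambda\geq2/\lambda_{02}\geq1\). So \(Q\) is a cell.

Let \(v_*\) be the new rim of \(P'\). Distances between its other rims are the same as in \(P\), so we need only prove that \(\lambda_{*j}\geq1\) for \(4\leq j<k\). In case (i), Lemma \ref{lem:ptolemy} and tautness give
\[\lambda_{03}\lambda_{*j}\geq\lambda_{3j}+\lambda_{0j}\geq\lambda_{03}.\]

In case (ii), set \(s=d_{24}\), \(r=d_{04}\) and \(x=d(v_*,v_4)\). The segment of \(v_4\) between the seam \(34\) and the diagonal \(04\) is common to \(P'\) and \(P\). Computing its length in both polygons, we get
\[\Theta(a;x,r)+\Theta(a;x,a)=\Theta(p;s,r)+\Theta(a;s,a).\]
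As \(a\leq p\leq s\), Lemma \ref{lem:hex}(1) gives \(\Theta(p;s,r)\leq\Theta(s;s,r)\leq\Theta(a;a,r)\) and \(\Theta(a;s,a)\leq\Theta(a;a,a)\). The left-hand side is strictly decreasing in \(x\), so \(x\geq a\), that is \(\lambda_{*4}\geq1\). For \(j>4\) we conclude that
\[\lambda_{04}\lambda_{*j}\geq\lambda_{4j}+\lambda_{*4}\lambda_{0j}\geq\lambda_{4j}+\lambda_{0j}\geq\lambda_{04}.\qedhere\]
\end{proof}

A cell is \emph{labelled} if each rim carries a label in \(\{1,\dots,n\}\). We denote by \(w(P)\in\R^n\) the vector whose \(i\)-th coordinate is the total length of the rims labelled \(i\). The next result says that a large cell and three hexagons can be traded for smaller cells with more boundary.

\begin{prop}\label{prop:trade}
Let \(P\) be a proper labelled \(a\)-cell with \(k\geq5\) rims. There are labelled \(a\)-cells \(P',Q,Q'\) with \(k-1\), \(4\) and \(4\) rims, labels \(i,j,l\) and a nonzero vector \(r\geq0\) such that
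\[w(P')+w(Q)+w(Q')=w(P)+3\alpha(e_i+e_j+e_l)+r.\]
\end{prop}
\begin{proof}
Take \(P',Q,p,q\) from Lemma \ref{lem:contract}. As \(P\) is proper, \(p,q>a\). Let \(i,j,l\) be the labels of \(v_0,v_3,v_2\), not necessarily distinct, and put
\[h(y,z)=\Theta(a;y,z)\,e_i+\Theta(y;z,a)\,e_j+\Theta(z;y,a)\,e_l.\]
The diagonals \(02\) and \(03\) cut \(P\) into three parts, and the middle one contributes \(h(p,q)\) to \(w(P)\). The cell \(Q\) consists of the part containing \(v_1\) and a new hexagon, whose new rim we label \(j\). The cell \(P'\) consists of the remaining part and a new hexagon, whose new rim we label \(l\). These hexagons contribute \(h(p,a)\) and \(h(a,q)\). Thus
\[w(P')+w(Q)=w(P)+\alpha(e_i+e_j+e_l)-I,\]
where \(I=h(p,q)-h(p,a)-h(a,q)+h(a,a)\).

Let \(A=\cosh a\). We have \(I=ue_i-u'e_j-u''e_l\), where \((u,-u',-u'')\) is the integral of the vector in Lemma \ref{lem:hex}(3) over \([A,\cosh p]\times[A,\cosh q]\). In the interior of this rectangle, both \(C+AB\) and \(B+AC\) exceed \(A+A^2=(A^2-1)\cosh\alpha\). Hence
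\[u>0\qquad\text{and}\qquad u',u''>u\cosh\alpha.\]
Moreover \(u=\Theta(a;p,q)-\Theta(a;p,a)-\Theta(a;a,q)+\alpha<\alpha\), by Lemma \ref{lem:hex}(1).

Let \(Q'=O_{u/2}\), with both rims of length \(\alpha+u/2\) labelled \(i\) and the other two labelled \(j\) and \(l\). The required identity holds with
\[r=\big(u'-\phi(u/2)\big)e_j+\big(u''-\phi(u/2)\big)e_l.\]
Both coefficients are positive, since \(\phi(u/2)\leq u\cosh\alpha\) by \eqref{eq:phi}.
\end{proof}

\section{Surfaces of large genus}\label{sec:large}

In this section \(n\geq2\). We say that a finite family \(\cP\) of labelled \(a\)-cells \emph{represents} \(\ell\in\R^n\) if
\begin{equation}\label{eq:represents}
\ell=\alpha m+\sum_{P\in\cP}w(P)\quad\text{for some } m\in\Z^n\text{ with }|m|=2N-3\sum_{P\in\cP}(k_P-2),
\end{equation}
where \(k_P\) is the number of rims of \(P\). In this case \(2N\alpha-|\ell|=\sum_P\delta(P)\geq0\). If a surface in \(\ms(S;\ell)\) is glued from \(a\)-cells, those which are not hexagons represent \(\ell\). We need a converse.

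By collapsing rims to points, we can describe a gluing of cells as a closed oriented surface glued from polygons, whose vertices correspond to the boundary components. The torus has triangulations with two vertices, of degrees \(p\) and \(12-p\), for \(p=1,2,3,4\). Indeed, add a vertex to the one-vertex triangulation on an edge (\(p=4\)) or inside a triangle (\(p=3\)), and in the latter case flip one or two edges at the new vertex (\(p=2,1\)).

Given an edge \(uv\) of a surface, we can slit it, slit an edge joining the two vertices of such a torus, and reglue crosswise. We call this \emph{adding a handle}. It raises the genus by one, creates no vertex, and adds \(p\) triangle corners at \(u\) and \(12-p\) at \(v\). Here \(p\) can be any of \(1,2,3,4,8,9,10,11\). If \(u=v\), it adds \(12\) corners at \(u\).

\begin{lemma}\label{lem:gluing}
Suppose that \(\cP\) represents \(\ell\), has \(c\) rims in total, and that \(\ell_i\geq(12c+18n+60)\alpha\) for all \(i\). Then some surface in \(\ms(S;\ell)\) is glued from the cells of \(\cP\) and from hexagons with seams \(a\).
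\end{lemma}
\begin{proof}
Deficits are non-negative, so \(\sum_P|w(P)|\leq3c\alpha\). The vector \(m\) in \eqref{eq:represents} thus satisfies \(m_i\geq9c+18n+60\). We will glue the polygons of \(\cP\) and some extra triangles into a closed connected oriented surface, with one vertex for each label, and with \(m_i\) corners of extra triangles at vertex \(i\). By \eqref{eq:represents} and Euler's formula its genus is then \(g\), which proves the lemma.

Start with the polygons of \(\cP\) and \(n\) extra triangles labelled \((i,i,i+1)\), with indices modulo \(n\). Glue each of these to a mirror copy, subdivided into extra triangles. This gives a union of spheres with \(c+3n\) labelled vertices and at most \(c+2n\) extra triangles.

Two vertices \(v\neq v'\) with the same label can be merged as follows. Slit an edge \(vu\) and insert a triangle with corners \(v,u,v\), leaving its third side as a boundary loop at \(v\). Do the same at \(v'\), and glue the two loops. After \(c+2n\) such steps there is one vertex for each label. The surface is connected, because it has an edge from \(i\) to \(i+1\) for each \(i\). It also has a loop at each vertex. There are at most \(3c+6n\) extra triangles, hence at most \(9c+18n\) extra corners at any vertex.

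For \(i=1,\dots,n-1\) in turn, make the number of extra corners at \(i\) congruent to \(m_i\) modulo \(12\) by adding handles on an edge from \(i\) to \(i+1\). At most three handles with \(p=3\) and two with \(p=4\) suffice. In total, each vertex gains at most \(17+43=60\) corners. By Euler's formula and \eqref{eq:represents}, the congruence now holds at vertex \(n\) too. No vertex \(i\) has more than \(m_i\) extra corners, so we reach exactly \(m_i\) by adding handles on the loop at \(i\).
\end{proof}

Assume for the rest of this section that \(g\geq40nL/\min_i\ell_i\), and let \(\mu=\mu(S;\ell)\). By \eqref{eq:reverse} and \(\omega>\alpha\), every \(a\geq\mu\) satisfies \(L\geq(12g-10+4n)\alpha\). Hence
\begin{equation}\label{eq:long}
\ell_i/\alpha\geq480n-2\geq12(32n+3)+18n+60,
\end{equation}
and Lemma \ref{lem:gluing} applies to all families with at most \(32n+3\) rims.

\begin{lemma}\label{lem:slack}
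No family of \(\mu\)-cells with at most \(4n+3\) rims represents a vector \(\ell+r\) with \(r\geq0\) and \(r\neq0\).
\end{lemma}
\begin{proof}
Suppose one does. Then \(|r|\leq2N\alpha-L<2(n-1)\alpha\), by \eqref{eq:reverse}. So \(\sum_i\lceil3r_i/\alpha\rceil\leq7n\), and we can write \(r\) as a sum of exactly \(7n\) vectors of the form \(\varepsilon e_i\) with \(0<\varepsilon\leq\alpha/3\). For each of them, add to the family a proper octagon of deficit \(\varepsilon\) with all rims labelled \(i\) (Lemma \ref{lem:deficit}).

The new family represents \(\ell\) and has at most \(32n+3\) rims. By Lemmas \ref{lem:gluing} and \ref{lem:glued}, it yields a surface in \(\ms(S;\ell)\) with orthosystole \(\mu\), that is, a global maximum. The complement of its orthosystoles contains \(7n\) octagons, which contradicts \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Cut a global maximum along its orthosystoles. By \eqref{eq:annulus}, \eqref{eq:count} and \eqref{eq:long}, there are no annuli. The cells which are not hexagons represent \(\ell\). By \eqref{eq:count} there are at most \(n-1\) of them, and since \(k\leq4(k-3)\) for \(k\geq4\), they have at most \(4(n-1)\) rims. If one of them has five or more rims, replace it by the three cells of Proposition \ref{prop:trade}. This adds seven rims and contradicts Lemma \ref{lem:slack}. So (1) holds.

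Now add copies of \(O_0\) to this family of octagons until it has \(n-1\) members. The rims of \(O_0\) have lengths \(\alpha\) and \(2\alpha\), so the family still represents \(\ell\). As \(2N-6(n-1)=12g-6\), this solves \eqref{eq:formula} with \(a=\mu\). Conversely, a solution of \eqref{eq:formula} with \(a\geq\mu\) is a family of \(n-1\) octagons representing \(\ell\). By \eqref{eq:long} and Lemmas \ref{lem:gluing} and \ref{lem:glued}, it gives a surface in \(\ms(S;\ell)\) with orthosystole \(a\). Hence \(a=\mu\).
\end{proof}

\begin{rmk}\label{rmk:genus0}
In genus zero, part (1) fails for almost every \(\ell\). By Theorem \ref{thm:A}(1) and \eqref{eq:count}, it would require exactly \(n-1\) octagons. These have the area of \(2n-2\) hexagons, whereas the surface has the area of \(2n-4\).
\end{rmk}

\section{Surfaces with two boundary components}\label{sec:two}

\begin{proof}[Proof of Theorem \ref{thm:C}]
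Here \(2N=12g\). The case \(d=0\) is Proposition \ref{prop:short}, so assume \(1\leq d\leq6g\).

We first realize solutions by surfaces. In the triangulated torus where vertex \(1\) has degree \(4\), delete a loop at vertex \(2\). This leaves a quadrilateral labelled \(1,2,1,2\) and two triangle corners at vertex \(1\). In the torus where vertex \(1\) has degree \(1\), delete the loop surrounding it. This leaves a quadrilateral labelled \(1,2,2,2\) and no triangle corner at vertex \(1\).

Both patterns have an edge from \(1\) to \(2\) and a loop at \(2\), so a handle can add \(0,1,2,3,4,8,9,10\) or \(11\) corners at vertex \(1\). Two handles can add any number from \(0\) to \(22\), and \(g-1\geq2\) handles any number from \(0\) to \(11(g-1)\). By Lemma \ref{lem:glued}, every solution of \((A_m)\) with \(2\leq m\leq6g\), or of \((B_m)\) with \(0\leq m\leq6g\), therefore has \(a\leq\mu\). It remains to find a solution of one of the listed systems with \(a\geq\mu\).

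The system \((B_{d-1})\) always has a solution with \(\alpha\leq\ell_1/d\). Indeed, let \(\alpha\) run from \(\ell_1/(d+1)\) to \(\ell_1/d\) and set \(\beta=\ell_1-(d-1)\alpha\in[\alpha,2\alpha]\). The second coordinate in \((B_{d-1})\) starts at \((12g-d-1)\ell_1/(d+1)<\ell_2\) and ends at \((12g-d)\ell_1/d\geq\ell_2\).

Let now \(X\) be a global maximum, \(\alpha=\alpha(\mu)\) and \(x=\ell/\alpha\). By the previous paragraph and Theorem \ref{thm:A}(2),
\[d\leq x_1\leq12g\ell_1/L<d+1,\qquad12g-2\leq x_1+x_2\leq12g.\]
In particular \(x_2\geq6g-1\). By \eqref{eq:annulus} and \eqref{eq:count}, \(X\) is glued from hexagons and at most one proper octagon. All rims have length between \(\alpha\) and \(2\alpha\), so \(\gamma_2\) is not a single rim.

\smallskip\noindent\emph{Case 1: \(d\leq4\).} If \(x_1=d\), the solution of \((B_{d-1})\) has \(a\geq\mu\). So assume \(d<x_1<5\). Then there is an octagon with a rim on \(\gamma_1\).

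We claim that no seam has both ends on \(\gamma_1\). Such a seam would cut \(\gamma_1\) into two intervals. Each of them begins and ends with two different rims of the cell on one side of the seam. If an interval consists of these two rims only, that cell is the octagon, since the third rim of a hexagon would close up to form all of \(\gamma_2\). This cannot happen for both intervals, as the octagon would then be glued only to itself. So \(\gamma_1\) contains at least five rims, contradicting \(x_1<5\).

The octagon thus has either one rim or two opposite rims on \(\gamma_1\). In the first case \(X\) solves \((B_m)\) with \(m+1<x_1<m+2\), so \(m=d-1\). In the second case \(X\) solves \((A_m)\). If two seams of the octagon were then glued together, by orientability they would be adjacent to a common rim, which would form a whole boundary component. This is impossible, so the two rims are separated on both sides by rims of hexagons, and \(m\geq2\). As \(m+2<x_1<5\), we get \(m=2\) and \(d=4\).

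\smallskip\noindent\emph{Case 2: \(d\geq5\).} We first show that, for some \(m\in\{d-2,d-3\}\) and \(\beta\in[\alpha,2\alpha]\),
\begin{equation}\label{eq:dominated}
\ell\leq\big(m\alpha+2\beta,\;(12g-6-m)\alpha+2\beta^*\big).
\end{equation}
Put \(M=(d,12g-d)\) and \(M'=(d+1,12g-d-1)\). For the two values of \(m\), the right-hand side runs through the vectors \(\alpha M+(2s,-2\phi(s))\) and \(\alpha M'+(-2\phi(s),2s)\), with \(s\in[0,\alpha]\). If \(x_1=d\) or \(x_2\leq12g-d-1\), we can take \(s=0\). So assume \(x_1>d\) and \(x_2>12g-d-1\).

The decomposition of \(X\) gives \(\ell=\alpha K+u\), where \(K\in\Z^2\), \(|K|=12g\), and
\[u=t(e_i+e_j)-\phi(t)(e_k+e_l),\qquad0\leq t\leq\tau.\]
Up to exchanging coordinates, either \(u\leq0\), or \(u\) is one of
\[(2t,\,-2\phi(t)),\qquad(t,\,t-2\phi(t)),\qquad(2t-\phi(t),\,-\phi(t)).\]
Since \(\phi'\geq1\) on \([0,\tau]\), we have \(u\leq(2s,-2\phi(s))\) in these four cases with \(s=0\), \(t\), \(t/2\) and \(\phi^{-1}(\phi(t)/2)\), respectively. Note that \(2s<\alpha\), by \eqref{eq:tau}. If the coordinates were not exchanged, then \(K_1>x_1-1\) and \(K_2\geq x_2\), so \(K=M\). If they were, then \(K_1\geq x_1\) and \(K_2>x_2-1\), so \(K=M'\). This proves \eqref{eq:dominated}.

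Finally, let \(\alpha'=\alpha(a')\) vary in \([L/(12g),\alpha]\) and set
\[\beta_1=\tfrac12(\ell_1-m\alpha'),\qquad\beta_2=\tfrac12\big(\ell_2-(12g-6-m)\alpha'\big).\]
Throughout this interval \(d\leq\ell_1/\alpha'<d+1\), so \(\beta_1\in[\alpha',2\alpha']\). Compute \(\beta_1^*\) with respect to \(a'\). At \(\alpha'=L/(12g)\) we have \(\beta_2=3\alpha'-\beta_1\geq\beta_1^*\), by \eqref{eq:phi}. At \(\alpha'=\alpha\) we have \(\beta_2\leq\beta^*\leq\beta_1^*\), by \eqref{eq:dominated}. Hence \(\beta_2=\beta_1^*\) somewhere in between, which solves \((A_m)\) with \(a'\geq\mu\).
\end{proof}

\section{Local maxima which are not global}\label{sec:nonglobal}

We end by showing that the equivalence between local and global maxima in \cite[Theorem A]{bf} is lost when each boundary length is fixed.

\begin{prop}\label{prop:nonglobal}
If \(n=2\), \(g\geq3\) and \(\ell_1=\ell_2\), then \(\osys\) has a local maximum on \(\ms(S;\ell)\) which is not global. For every \(n\geq2\) and all large \(g\), the same holds for some \(\ell\).
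\end{prop}
\begin{proof}
Suppose \(X\) is glued from hexagons and \(n-1\) copies of \(O_\tau\), where the \(i\)-th copy has one rim or two opposite rims on \(\gamma_i\), and its other rims on \(\gamma_n\). We claim that \(X\) is not loose, so that it is a local maximum.

Use as coordinates the lengths of the seams and of one diagonal in each octagon. The derivative of \(L\) with respect to a seam is negative, by Lemma \ref{lem:hex}(2). Its derivative with respect to a diagonal is zero, since \(\phi'(\tau)=1\). So a vector \(v\) tangent to \(\teich(S;\ell)\) whose seam coordinates are non-negative has all its seam coordinates equal to zero. The equation \(d\ell_i(v)=0\) then shows that the coordinate of the \(i\)-th diagonal vanishes too. This proves the claim.

For \(n=2\) and \(g\geq3\), take the pattern of Section \ref{sec:two} realizing \((A_{6g-3})\), with \(\beta=\beta^*\). Then \(\ell_1=\ell_2=(6g-1)\alpha+2\tau\), which takes every positive value as \(a\) varies. This surface does not attain Bavard's bound, while the global maximum does \cite[Lemma 6.1]{bf}.

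For general \(n\), fix \(a\) and label the \(i\)-th octagon \(i,n,n,n\). Define \(\ell\) by \eqref{eq:represents}, with the \(m_i\) differing by at most one. For large \(g\), Lemma \ref{lem:gluing} provides \(X\), and the assumption of Theorem \ref{thm:B} holds. Replace the first octagon by \(O_{\tau/2}\), with its two shorter rims labelled \(1\) and the others labelled \(n\). The new family represents \(\ell+\big(2\phi(\tau)-2\phi(\tau/2)-\tau\big)e_n\), and the coefficient is positive because \(\phi'>1\) on \([0,\tau)\). By Lemma \ref{lem:slack}, \(a\neq\mu(S;\ell)\).
\end{proof}

\end{document}
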